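# Approximate Capacity Region of the Two-User Gaussian X Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, the four-dimensional capacity region of the two-user Gaussian X channel (G-XC) is approximated for arbitrary link strengths by an explicit polytope. The polytope is defined by 26 inequalities, eight of which are of new types. The proof of achievability splits each message into a private, an aligned and a common slice, and sends the slices with randomly scaled lattice constellations. The proof of the converse uses genie signals cut at the boundaries of the same slices. For complex gains, the gap is at most $28+\log_2(1/|\sin\varphi|)$ bits per message and real dimension, where $\varphi$ is the phase of the cross-ratio of the gains. For real gains, it is at most $43+\log_2(1/\delta)$ bits outside a set of gains of measure $\delta$.

## I. Introduction

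The X channel has two transmitters and two receivers, and each transmitter has an independent message for each receiver. It is the network in which interference alignment was discovered [2], [3]. With single antennas it has $4/3$ degrees of freedom (DoF), whereas its multiple-access, broadcast and interference subchannels have one.

The capacity region of the two-user interference channel (IC) is known to within one bit [4]. It is natural to ask for a similar description of the region of the G-XC. The following subsections review the partial answers. In them, $g_{ij}$ is the gain from transmitter $j$ to receiver $i$, and $n_{ij}\approx\log|g_{ij}|$.

### A. Degrees of Freedom

The value $4/3$ was first obtained for time-varying gains [3]. For constant gains, it is attained by almost all real channels [5]. It is also attained by every complex channel whose cross-ratio $g_{11}g_{22}/(g_{12}g_{21})$ is not real [6]. These results treat all links as equally strong.

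### B. Generalized Degrees of Freedom

The sum generalized DoF (GDoF) of the symmetric G-XC are found in [7]. Regimes in which treating interference as noise is approximately optimal for the sum rate are identified in [7]–[9].

### C. Constant-Gap Approximations

The closest result is due to Niesen and Maddah-Ali [10]. For real gains with $\min(n_{11},n_{22})\geq\max(n_{12},n_{21})$, they approximate the sum capacity to within $O(1+\log(1/\delta))$ bits outside an outage set of measure $\delta$.

### D. A Comparison Between Results

| Reference | Quantity | Link strengths | Accuracy |
|---|---|---|---|
| [3], [5], [6] | DoF | equal | $o(\log\mathrm{SNR})$ |
| [7] | sum rate | symmetric | $o(\log\mathrm{SNR})$ |
| [10] | sum rate | direct links strongest | constant, outside an outage set |
| This paper, real gains | whole region | arbitrary | constant, outside an outage set |
| This paper, complex gains | whole region | arbitrary | constant plus $\log(1/\lvert\sin\varphi\rvert)$ |

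To the best of the author's knowledge, even the GDoF region was unknown for general link strengths.

### E. Contributions

This paper approximates the whole capacity region of the G-XC in every regime. The inequalities of the types used in [7], [10] do not suffice for this, even for the sum rate. Three further families are derived, and the enlarged list is shown to be complete.

The method has a parallel in the work of Quintero, Perlaza, Esnaola and Gorce on the IC with noisy feedback [1]. They cut each input into three slices according to the nodes that observe them, guided by the linear deterministic model [11]. In their converse, the usual genie signal of [4] is supplemented by a second one, $X_{i,U}$, which spans $n_{12}+n_{21}-n_{jj}$ levels under weak interference. This window is exactly the range in which two messages of the X channel can align. The alignment range defines the third slice of the scheme, and a genie cut at this range yields the two families of bounds that need more than the classical genie.

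Several ingredients are borrowed:

- private and common slices, from [4], [12];
- aligned constellations and outage sets, from [5], [10];
- the role of the phase $\varphi$, from [6];
- discrete inputs with single-user decoding, from [14];
- the comparison of inner and outer bounds through auxiliary rates, in the spirit of [13].

### F. Organization of the Paper

Section II fixes the notation and Section III describes the channel. Section IV solves a bit-pipe allocation problem in the linear deterministic approximation. Section V contains the main results. Section VI discusses reciprocity and Section VII concludes. The proofs are in the appendices.

## II. Notation

Logarithms are in base 2, and $(x)^+=\max(x,0)$. For a vector $R$ and a scalar $\xi$, $(R-\xi)^+$ is taken entrywise. For $i\in\{1,2\}$, let $\bar i=3-i$. The first subscript always refers to a receiver and the second to a transmitter. Boldface letters denote sequences of length $N$.

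The model is invariant under renaming the receivers and under renaming the transmitters. Given an inequality $(*)$, the symbol $(*)_{ij}$ denotes its copy in which receiver $i$ and transmitter $j$ play the roles of receiver 1 and transmitter 1.

## III. Problem Formulation

The channel is real ($\mathbb F=\mathbb R$, $\kappa=1$) or complex ($\mathbb F=\mathbb C$, $\kappa=2$). At each channel use,

$$Y_i=g_{i1}X_1+g_{i2}X_2+Z_i,\qquad i\in\{1,2\}.$$

The gains $g_{ij}\in\mathbb F$ are constant and known to all nodes. The noises are independent Gaussian variables with zero mean and unit variance, circularly symmetric if $\kappa=2$.

The four messages $W_{ij}$ are independent, and $W_{ij}$ is uniform on a set of size $2^{\kappa NR_{ij}}$. Rates are thus in bits per real dimension. Transmitter $j$ maps $(W_{1j},W_{2j})$ to a codeword $\mathbf X_j$ with $\mathbb E\|\mathbf X_j\|^2\leq N$. Receiver $i$ estimates $(W_{i1},W_{i2})$ from $\mathbf Y_i$.

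**Definition 1 (Capacity region).** The region $\mathcal C$ is the closure of the set of tuples $R=(R_{11},R_{12},R_{21},R_{22})$ for which the error probability can be made to vanish as $N\to\infty$.

The region $\mathcal C$ is convex by time sharing. Let $R_\Sigma$ be the sum of the four rates. The link strengths are any numbers $n_{ij}\geq0$ such that

$$2^{n_{ij}}\leq\max(1,|g_{ij}|)\leq2^{n_{ij}+1}.\tag{1}$$

The following quantities are used throughout:

$$M_i=\max(n_{i1},n_{i2}),\qquad \mu_i=\min(n_{i1},n_{i2}),$$

$$\pi_{ij}=(n_{ij}-n_{\bar ij})^+,\qquad \lambda_{ij}=n_{ij}-n_{\bar ij}+\mu_{\bar i},$$

$$\Delta_j=\max(n_{11}+n_{22},\;n_{12}+n_{21},\;n_{1j}+n_{2j}).$$

Note that $\lambda_{12}=n_{12}+n_{21}-M_2$ and $\lambda_{11}=n_{11}+n_{22}-M_2$. Consequently,

$$\Delta_1=M_2+\max(n_{11},\lambda_{12}),\qquad \Delta_2=M_2+\max(n_{12},\lambda_{11}).\tag{2}$$

## IV. Linear Deterministic Approximation

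### A. Three Slices per Message

In the model of [11], each input is a column of bit-pipes, and receiver $i$ sees the top $n_{ij}$ pipes of transmitter $j$. The *level* of a signal at a receiver is the height of its top pipe above the noise. Each message is cut into three slices:

$$R_{ij}=p_{ij}+a_i+m_{ij},\qquad p_{ij},a_i,m_{ij}\geq0.\tag{3}$$

1. The *private* slice, of rate $p_{ij}$, is sent so as to stay below the noise at receiver $\bar i$.
2. The *aligned* slices of $W_{i1}$ and $W_{i2}$ have the same rate $a_i$. Both arrive at receiver $\bar i$ at level $\mu_{\bar i}$, so only their sum takes up space there.
3. The *common* slice, of rate $m_{ij}$, is sent at full power.

Receiver $i$ therefore observes nine entries, since the first four rows below occur for both $j=1$ and $j=2$.

| Entry at receiver $i$ | Rate | Level |
|---|---|---|
| private slice of $W_{ij}$ | $p_{ij}$ | $\pi_{ij}$ |
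| aligned slice of $W_{ij}$ | $a_i$ | $\lambda_{ij}$ |
| common slice of $W_{ij}$ | $m_{ij}$ | $n_{ij}$ |
| common slice of $W_{\bar ij}$ | $m_{\bar ij}$ | $n_{ij}$ |
| sum of the aligned slices meant for receiver $\bar i$ | $a_{\bar i}$ | $\mu_i$ |

**Definition 2 (Valid allocation).** A splitting (3) is *valid* if, at each receiver and for each $L\geq0$, the entries of level at most $L$ have total rate at most $L$.

### B. The Region of Valid Allocations

Let $\mathcal R(n)$ be the set of tuples $R\geq0$ that satisfy the following inequalities and all their copies, 26 in total:

$$
\begin{aligned}
R_{11}&\leq n_{11}, &&\text{(4a)}\\
R_{11}+R_{12}&\leq M_1, &&\text{(4b)}\\
R_{11}+R_{21}&\leq\max(n_{11},n_{21}), &&\text{(4c)}\\
R_{11}+R_{21}+R_{22}&\leq M_2+\pi_{11}, &&\text{(4d)}\\
R_\Sigma&\leq\max(n_{12},\pi_{11})+\max(n_{21},\pi_{22}), &&\text{(4e)}\\
R_\Sigma+R_{11}&\leq M_1+\pi_{11}+\max(n_{21},\pi_{22}), &&\text{(4f)}\\
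R_\Sigma+R_{11}+R_{12}&\leq2M_1+\max(\pi_{21},\pi_{22}), &&\text{(4g)}\\
R_\Sigma+R_{11}+R_{21}&\leq\Delta_1+\pi_{11}+\pi_{21}, &&\text{(4h)}\\
2R_\Sigma+R_{11}&\leq\Delta_1+M_1+\pi_{11}+\max(\pi_{21},\pi_{22}). &&\text{(4i)}
\end{aligned}
$$

**Theorem 1.** *A tuple $R\geq0$ has a valid allocation if and only if $R\in\mathcal R(n)$.*

The proof is in Appendix A. Theorem 1 only counts bit-pipes. Whether two aligned slices can be separated at their own receiver depends on the actual gains, and is settled in Section V.

*1) Comments on the allocation.* Suppose that $n_{11},n_{22}\geq n_{12},n_{21}$. The message $W_{12}$ must use the top $n_{12}$ pipes of transmitter 2, which reach receiver 2 above the height $n_{22}-n_{12}$. The pipes of transmitter 1 that land at those heights are its top $(n_{12}+n_{21}-n_{22})^+=\lambda_{12}^+$ pipes. They form the vector $X_{1,U}$ of [1].

*2) Comments on the inequalities.* Inequalities (4a)–(4c) are the point-to-point, multiple-access and broadcast bounds. Inequalities of the types (4d)–(4f) appear in [7], [10]. The families (4g)–(4i) are new.

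As an example, take $(n_{11},n_{12},n_{21},n_{22})=(3,2,2,1)$. The tuples $(\frac12,1,\frac32,\frac12)$ and $(\frac12,\frac32,1,\frac12)$ satisfy (4a)–(4f), but violate $(4\mathrm g)_{21}$ and $(4\mathrm h)_{12}$, respectively. The tuple $(1,1,1,\frac12)$ satisfies every inequality except $(4\mathrm i)_{22}$, which reads $2R_\Sigma+R_{22}\leq7$. Adding to the latter $(4\mathrm d)_{21}$, which reads $R_\Sigma-R_{22}\leq3$, gives $R_\Sigma\leq10/3$. This value is attained by $(1,1,1,\frac13)$, whereas (4a)–(4f) alone would allow $7/2$.

## V. Gaussian Channels

**Definition 3 (Approximation).** The sets $\underline{\mathcal C}\subseteq\mathcal C\subseteq\overline{\mathcal C}$ approximate $\mathcal C$ to within $\xi$ bits if $(R-\xi)^+\in\underline{\mathcal C}$ for every $R\in\overline{\mathcal C}$.

### A. An Achievable Region for the G-XC

The achievable region depends on one number $\Gamma\in[1,\infty]$ besides the link strengths. If some $n_{ij}<1$, set $\Gamma=1$. Otherwise, let

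$$\vartheta=\frac{g_{11}g_{22}}{g_{12}g_{21}},\qquad\varphi=\arg\vartheta,$$

and let $\theta$ be whichever of $\vartheta$ and $1/\vartheta$ has modulus at most one.

- For complex channels, $\Gamma=1/|\sin\varphi|$.
- For real channels, $\Gamma$ is the largest $\Gamma_Q$ over the integers $2\leq Q\leq2^{\min n_{ij}}$, where

$$\Gamma_Q=\max\Big(1,\frac1{Q\eta_Q}\Big),\qquad \eta_Q=\min\{|k+\theta k'|:\ k,k'\in\mathbb Z,\ k\neq0,\ |k|,|k'|<2Q\}.$$

**Theorem 2.** *If $R\in\mathcal R(n)$, then $(R-19-\log\Gamma)^+\in\mathcal C$. For real channels and any valid allocation of $R$, the maximum defining $\Gamma$ may be restricted to those $Q\geq2$ that equal $\lfloor2^{a_1}\rfloor$ or $\lfloor2^{a_2}\rfloor$. If there is no such $Q$, one may take $\Gamma=1$.*

The proof is in Appendix B. Each slice is multiplied by a random factor that belongs to the code. Averaging over these factors separates all the entries at a receiver except its own two aligned slices, which must share a factor. In the complex case, a random lattice shape separates that pair as well.

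### B. A Converse Region for the G-XC

**Theorem 3.** *For all gains, every $R\in\mathcal C$ satisfies the inequalities (4) with 9 added to each right-hand side. Moreover, every $R\geq0$ that satisfies these relaxed inequalities has $(R-9)^+\in\mathcal R(n)$.*

The proof is in Appendix C.

### C. Connections with Previous Results

When $R_{12}=R_{21}=0$, no slice is aligned, and the bounds of [4] reappear among (4a) and (4d)–(4f). When all $n_{ij}$ are equal, (4d) gives the $4/3$ DoF of [3], [5], [6]. Maximizing $R_\Sigma$ for real gains with $\min(n_{11},n_{22})\geq\max(n_{12},n_{21})$ gives an approximation of the kind proved in [10].

### D. A Gap Between the Achievable Region and the Converse Region

**Theorem 4.**

1. *The regions of Theorems 2 and 3 approximate $\mathcal C$ to within $28+\log\Gamma$ bits. For complex gains, this is at most $28+\log(1/|\sin\varphi|)$, whatever their magnitudes.*
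2. *Let the gains be real with $|g_{ij}|=h_{ij}2^{n_{ij}}$, for fixed signs and fixed $n$, and let $\delta\in(0,1]$. For all $h\in[1,2]^4$ outside a set of Lebesgue measure at most $\delta$, the whole region $\mathcal C$ is approximated to within $43+\log(1/\delta)$ bits.*
3. *There are complex channels with arbitrarily large finite $\Gamma$, and tuples $R\in\mathcal R(n)$, such that $(R-\xi)^+\in\mathcal C$ requires $\xi\geq\frac1{12}\log\Gamma-1$.*

The proof is in Appendix D.

Part 1 shows that the GDoF region of a complex G-XC with fixed phases, $\sin\varphi\neq0$ and $|g_{ij}|^2=P^{\alpha_{ij}}$ is exactly $\mathcal R(\alpha)$. Part 3 shows that a term of order $\log\Gamma$ cannot be removed from the comparison with $\mathcal R(n)$.

Part 1 also gives explicit real channels with a bounded gap. If $\theta=(\sqrt5-1)/2$, then $(k+\theta k')(k-k'/\theta)=k^2-kk'-k'^2$ is a nonzero integer for $k\neq0$. Hence $\Gamma<6$, and the gap is below 31 bits at all link strengths.

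## VI. Reciprocity

The reciprocal channel has gains $g_{ji}$ in place of $g_{ij}$, and each message travels in the opposite direction. It has the same $\Gamma$.

Let $\Delta'_1=\max(n_{11}+n_{22},n_{12}+n_{21},n_{11}+n_{12})$. Then $M_1+\max(\pi_{21},\pi_{22})=\Delta'_1-\mu_1$, and the right-hand sides of (4d)–(4i) can be written as follows:

- (4d): $\max(n_{21},n_{22})+\max(n_{11},n_{21})-n_{21}$;
- (4e): $n_{12}+n_{21}+(n_{11}-n_{12}-n_{21})^++(n_{22}-n_{12}-n_{21})^+$;
- (4f): $\max(n_{11},n_{12})+\max(n_{11},n_{21})+(n_{22}-n_{12}-n_{21})^+$;
- (4g): $\Delta'_1+|n_{11}-n_{12}|$;
- (4h): $\Delta_1+|n_{11}-n_{21}|$;
- (4i): $\Delta_1+\Delta'_1+n_{11}-\min(n_{11},n_{12})-\min(n_{11},n_{21})$.

Transposition exchanges (4b) with (4c) and (4g) with (4h), and it preserves every other family. The capacity regions of a G-XC and of its reciprocal are therefore within $28+\log\Gamma$ bits of each other.

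## VII. Concluding Remarks

The capacity region of the two-user G-XC has been approximated by the polytope (4) for arbitrary link strengths. The constants have not been optimized.

Two questions are left open. When the cross-ratio is equal or very close to a rational number of small height, $\Gamma$ is large and the bounds given here do not meet. The effect of noisy feedback on the G-XC is also not addressed.

## Appendix A: Proof of Theorem 1

The proof passes through the following system in four unknowns $p_{ij}$, taken with all its copies:

$$
\begin{aligned}
0\leq p_{11}&\leq\min(\pi_{11},R_{11}), &&\text{(P1)}\\
p_{11}+p_{12}&\leq\max(\pi_{11},\pi_{12}), &&\text{(P2)}\\
R_{11}+R_{21}-p_{11}&\leq n_{21}, &&\text{(P3)}\\
R_{11}+R_{21}-p_{11}+p_{22}&\leq\max(n_{21},\pi_{22}), &&\text{(P4)}\\
R_{11}+R_{21}+R_{22}-p_{11}&\leq M_2, &&\text{(P5)}\\
R_\Sigma+R_{11}+R_{21}-p_{11}-p_{21}&\leq\Delta_1. &&\text{(P6)}
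\end{aligned}
$$

Note that $\lambda_{ij}\leq n_{ij}$ and $\pi_{ij}\leq\lambda_{ij}^+$. Hence, as $L\geq0$ grows, the slices of a message are counted at its own receiver in the order private, aligned, common.

**Step 1: A valid allocation satisfies (P).** For (P1) and (P2), apply Definition 2 at receiver 1 with $L=\pi_{11}$ and $L=\max(\pi_{11},\pi_{12})$. For (P3)–(P5), apply it at receiver 2 with $L$ equal to the right-hand side. For (P6), use (2) and add the constraints

$$R_\Sigma-p_{11}-p_{12}-a_1\leq M_2,\qquad R_{11}+R_{21}-p_{21}+p_{12}+a_1\leq\max(n_{11},\lambda_{12}),$$

which hold at receivers 2 and 1, respectively.

**Step 2: (P) implies (4).** Each inequality in (4) is a sum of members of (P):

| Inequality | Sum of |
|---|---|
| (4a) | $(\mathrm P3)_{21}$ and $p_{21}\leq R_{21}$ |
| (4b) | $(\mathrm P5)_{21}$ and $p_{21}\leq R_{21}$ |
| (4c) | (P3) and $p_{11}\leq\pi_{11}$ |
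| (4d) | (P5) and $p_{11}\leq\pi_{11}$ |
| (4e) | (P4) and $(\mathrm P4)_{22}$ |
| (4f) | (P4), $(\mathrm P5)_{22}$ and $p_{11}\leq\pi_{11}$ |
| (4g) | $(\mathrm P5)_{21}$, $(\mathrm P5)_{22}$ and $(\mathrm P2)_{21}$ |
| (4h) | (P6), $p_{11}\leq\pi_{11}$ and $p_{21}\leq\pi_{21}$ |
| (4i) | (P6), $(\mathrm P5)_{22}$, $(\mathrm P2)_{21}$ and $p_{11}\leq\pi_{11}$ |

**Step 3: (4) implies that (P) has a solution.** For each transmitter $j$, choose a receiver $i$ with $n_{ij}\geq n_{\bar ij}$, and call $(i,j)$ the *strong link* of that transmitter. On the other link $\pi_{\bar ij}=0$, and we set $p_{\bar ij}=0$. Then $(\mathrm P3)_{\bar ij}$ and $(\mathrm P5)_{\bar ij}$ hold by (4c) and (4d).

If $(1,1)$ is a strong link, the remaining conditions (P3), (P5), (P6) and $p_{11}\geq0$ say that $p_{11}\geq\ell_{11}=\max(0,x_{11},y_{11},z_{11})$, where

$$x_{11}=R_{11}+R_{21}-n_{21},\quad y_{11}=R_{11}+R_{21}+R_{22}-M_2,\quad z_{11}=R_\Sigma+R_{11}+R_{21}-\Delta_1.$$

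The same quantities are defined for any strong link by renaming.

**Lemma 1.** *Let $R\in\mathcal R(n)$ and $n_{11}\geq n_{21}$. Then:*

- *(a) $R_\Sigma+R_{21}\leq\Delta_1$;*
- *(b) $\ell_{11}\leq\min(\pi_{11},R_{11})$;*
- *(c) if also $n_{11}\geq n_{12}$, then $z_{11}\leq y_{11}$.*

*Proof.* (a) By $(4\mathrm f)_{21}$, $R_\Sigma+R_{21}\leq M_2+\max(n_{11},\pi_{12})$. Now $M_2+n_{11}\leq\Delta_1$. If $\pi_{12}>0$, then also $M_2+\pi_{12}\leq n_{12}+n_{21}\leq\Delta_1$.

(b) The numbers $x_{11},y_{11},z_{11}$ are at most $\pi_{11}$ by (4c), (4d) and (4h). They are at most $R_{11}$ by $(4\mathrm a)_{21}$, $(4\mathrm b)_{21}$ and part (a).

(c) By $(4\mathrm d)_{21}$, $z_{11}-y_{11}=R_{11}+R_{12}+R_{21}+M_2-\Delta_1\leq n_{11}+M_2-\Delta_1\leq0$. ∎

It remains to satisfy (P2), (P4) and the upper bounds in (P1). Up to renaming, there are two cases.

*Case 1: The strong links are $(1,1)$ and $(1,2)$, and $n_{11}\geq n_{12}$.* Set $p_{1j}=\ell_{1j}$. Then (P1) holds by Lemma 1(b), and $p_{11}\in\{0,x_{11},y_{11}\}$ by Lemma 1(c). The copies $(\mathrm P4)_{11}$ and $(\mathrm P4)_{12}$ reduce to (P3). The other two copies are

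$$R_{12}+R_{22}+p_{11}\leq\max(n_{12},\pi_{11}),\qquad R_{11}+R_{21}+p_{12}\leq\max(n_{11},\pi_{12}).\tag{5}$$

For $p_{11}=0,x_{11},y_{11}$, the first follows from $(4\mathrm c)_{12}$, (4e) and $(4\mathrm f)_{22}$, respectively. The second follows in the same way for $p_{12}=0,x_{12},y_{12}$. For $p_{12}=z_{12}$, its left-hand side is

$$(R_\Sigma+R_{22}-\Delta_2)+(R_{11}+R_{12}+R_{21})\leq n_{11},$$

by Lemma 1(a) for the link $(1,2)$ and by $(4\mathrm d)_{21}$.

Consider (P2) at receiver 1. If $p_{11}=0$ or $p_{12}=0$, it follows from (P1). If $p_{11}=x_{11}$, the second inequality in (5) gives

$$p_{11}+p_{12}\leq\max(n_{11},\pi_{12})-n_{21}\leq\max(\pi_{11},\pi_{12}).$$

The case $p_{12}=x_{12}$ is symmetric. Otherwise $p_{11}=y_{11}$ and $p_{12}\in\{y_{12},z_{12}\}$, and then (P2) is exactly $(4\mathrm g)_{21}$ or $(4\mathrm i)_{22}$. At receiver 2, (P2) is trivial.

*Case 2: The strong links are $(1,1)$ and $(2,2)$.* Here (P2) follows from (P1), and $(\mathrm P4)_{12}$ and $(\mathrm P4)_{21}$ follow from (4c). Let $\Lambda=\max(n_{21},\pi_{22})$ and

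$$e_1=R_{11}+R_{21}-\Lambda,\qquad e_2=R_{12}+R_{22}-\max(n_{12},\pi_{11}).$$

The remaining copies of (P4) are $p_{11}\geq p_{22}+e_1$ and $p_{22}\geq p_{11}+e_2$. By (4e), $e_1+e_2\leq0$, so both hold for

$$p_{11}=\max(\ell_{11},\ell_{22}+e_1),\qquad p_{22}=\max(\ell_{22},\ell_{11}+e_2).$$

By symmetry and Lemma 1(b), it suffices to show that $\ell_{22}+e_1\leq\min(\pi_{11},R_{11})$. The four candidates for $\ell_{22}$ are checked in turn.

- For the candidate $0$, we have $e_1\leq x_{11}\leq\ell_{11}$.
- We have $x_{22}+e_1=R_\Sigma-n_{12}-\Lambda$. This is at most $\pi_{11}$ by (4e). It is at most $R_{11}$ by $(4\mathrm d)_{12}$ and $M_2\leq n_{12}+\Lambda$.
- We have $y_{22}+e_1=R_\Sigma+R_{11}-M_1-\Lambda$. This is at most $\pi_{11}$ by (4f). It is at most $R_{11}$ by (4e) and $\max(n_{12},\pi_{11})\leq M_1$.
- If $n_{22}\geq n_{21}$, then $z_{22}\leq y_{22}$ by Lemma 1(c). Otherwise $\Lambda=M_2$, and Lemma 1(a) gives $z_{22}+e_1=(R_\Sigma+R_{12}-\Delta_2)+y_{11}\leq y_{11}\leq\ell_{11}$.

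**Step 4: A solution of (P) gives a valid allocation.** Set

$$a_i=(R_\Sigma-M_{\bar i}-p_{i1}-p_{i2})^+,\qquad m_{ij}=R_{ij}-p_{ij}-a_i.$$

Then $m_{ij}\geq0$, by (P1) if $a_i=0$ and by $(\mathrm P5)_{i\bar j}$ otherwise. By symmetry it suffices to bound the total rate $S$ of the entries of level at most $L$ at receiver 1.

*If $L\geq M_1$,* then $S=R_\Sigma-p_{21}-p_{22}-a_2\leq M_1$ by the choice of $a_2$.

*If $\mu_1\leq L<M_1$,* rename the transmitters so that $n_{12}\leq L<n_{11}$. Then $S=R_{12}+R_{22}-p_{22}+s$, where $s$ is the counted part of $W_{11}$.

- If $s=0$, then $S\leq L$ by $(\mathrm P3)_{22}$.
- If $s=p_{11}$ with $\pi_{11}\leq L$, then $S\leq L$ by $(\mathrm P4)_{22}$.
- Otherwise $\lambda_{11}\leq L$, $a_1>0$ and $s=p_{11}+a_1=R_\Sigma-M_2-p_{12}$. Then $(\mathrm P6)_{12}$ and (2) give $S\leq\max(n_{12},\lambda_{11})\leq L$.

*If $L<\mu_1$,* only private and aligned slices of $W_{11}$ and $W_{12}$ can be counted. At most one aligned slice is counted, because $\lambda_{1j}=n_{1j}$ for some $j$. If none is counted, or if $a_1=0$, then $S\leq L$ by (P1) and (P2). Otherwise, rename so that $\lambda_{12}\leq L$.

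- If $\pi_{11}>L$, then $S=p_{12}+a_1=R_\Sigma-M_2-p_{11}$. Adding (P4) and $(\mathrm P3)_{22}$ gives $R_\Sigma-p_{11}\leq n_{12}+\max(n_{21},\pi_{22})\leq M_2+\lambda_{12}^+$. Hence $S\leq L$.
- If $\pi_{11}\leq L$, then $S=R_\Sigma-M_2$. The right-hand side of (4e) is at most $M_2+\max(\lambda_{12},\pi_{11})$. Hence $S\leq L$.

This completes the proof of Theorem 1. ∎

## Appendix B: Proof of Achievability

Fix $R\in\mathcal R(n)$ and a valid allocation, and assume that $\Gamma<\infty$.

**Code parameters.** The two aligned slices meant for the same receiver form one *group*. Every other slice is a group by itself. Each group draws, independently of the others:

- a factor $\rho$, uniform on $\{\rho\in\mathbb F:1\leq|\rho|\leq2\}$;
- if $\kappa=2$, an independent shape $\omega$, uniform on the rectangle $|\mathrm{Re}\,\omega|\leq\frac12$, $1\leq\mathrm{Im}\,\omega\leq2$.

Let $\Xi$ collect these parameters. For $k\in\mathbb R^\kappa$, write $\langle k\rangle=k$ if $\kappa=1$ and $\langle k\rangle=k_1+\omega k_2$ if $\kappa=2$. Distinct points of $\langle\mathbb Z^\kappa\rangle$ are at distance at least one. Hence a ball of radius $\varepsilon$ contains at most $(2\varepsilon+1)^\kappa$ of them, and

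$$\#\{k\in\mathbb Z^\kappa\setminus\{0\}:|\langle k\rangle|\leq\varepsilon\}\leq(3\varepsilon)^\kappa.\tag{6}$$

**Encoding.** A slice of rate $r$ uses $Q=\lfloor2^r\rfloor$ and a symbol $q$ uniform on $\{0,\dots,Q-1\}^\kappa$. Symbols of different slices are independent. Slices with $Q=1$ are silent and are ignored from now on. A slice of $W_{ij}$ adds to $X_j$ the signal

$$\frac{\alpha\rho}{4Q}\langle q-\mathbb Eq\rangle,\qquad 
\alpha=\begin{cases}2^{-n_{\bar ij}}&\text{private slice},\\ 2^{\mu_{\bar i}}/g_{\bar ij}&\text{aligned slice},\\ 1&\text{common slice}.\end{cases}$$

A slice that is not silent has rate at least one. By validity, each entry in which it appears has level at least one, so the corresponding link has $|g|\geq2^n$ by (1). In particular $|\alpha|\leq1$. For an aligned slice, validity also gives $a_i\leq\mu_{\bar i}$ and $a_i\leq\lambda_{ij}\leq n_{ij}$, so $Q\leq2^{\min n_{ij}}$.

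Each signal has zero mean and power below $\frac4{16}\cdot\frac{1+17/4}{12}<\frac19$. The power constraint thus holds for every value of $\Xi$.

Let $U_{ij}$ be the triple of symbols of $W_{ij}$. For fixed $\Xi$, independent i.i.d. codebooks and single-user decoding achieve the rates $I(U_{ij};Y_i)/\kappa$. By convexity, $\mathcal C$ contains the rates $I(U_{ij};Y_i|\Xi)/\kappa$. Also,

$$H(U_{ij})\geq\kappa(R_{ij}-3).\tag{7}$$

**Two counting lemmas.**

**Lemma 2.** *Let $\mathcal D$ be a finite family of random elements of $\mathbb F$ with $\mathbb E\,\#\{d\in\mathcal D:|d|\leq y\}\leq\beta y^\kappa$ for all $y>0$. Let $\rho$ be as above, and let $\mathcal D$, $\rho$ and $w$ be independent. Then*

$$\mathbb E\sum_{d\in\mathcal D}e^{-|\rho d+w|}\leq3\beta.$$

*Proof.* Let $V\in\{2,3\pi\}$ be the measure of the range of $\rho$. Given $d$, the density of $\rho d$ at $z$ is $1/(V|d|^\kappa)$ if $|z|/2\leq|d|\leq|z|$, and zero otherwise. The expected sum of these densities is therefore at most $2^\kappa\beta/V$ at every $z\neq0$. The integral of $e^{-|z|}$ is $2$ for $\kappa=1$ and $2\pi$ for $\kappa=2$. The resulting bounds are $2\beta$ and $8\beta/3$. ∎

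**Lemma 3.** *For $Q\geq2$, let $\Psi(\varepsilon)$ be the number of pairs $(k,k')\in\mathbb Z^\kappa\times\mathbb Z^\kappa$ with $k\neq0$, $\|k\|_\infty,\|k'\|_\infty<Q$ and $|\langle k\rangle+\theta\langle k'\rangle|\leq\varepsilon$. Then $\mathbb E\Psi(\varepsilon)\leq(\gamma\varepsilon Q)^\kappa$ for all $\varepsilon>0$, where $\gamma=8\Gamma_Q$ if $\kappa=1$ and $\gamma=128\,\Gamma$ if $\kappa=2$.*

*Proof. Real case.* Suppose that $|\theta|Q<\frac14$. Then $\Psi(\varepsilon)=0$ for $\varepsilon<\frac34$. For larger $\varepsilon$, each $k'$ admits at most $2(\varepsilon+\frac14)$ values of $k$, so $\Psi(\varepsilon)\leq\frac{16}3\varepsilon Q$.

Suppose now that $|\theta|Q\geq\frac14$. The numbers $k+\theta k'$ with $|k|,|k'|<Q$ include $0$ and are separated by at least $\min(\eta_Q,|\theta|)\geq1/(4Q\Gamma_Q)$. Hence $\Psi(\varepsilon)\leq8\Gamma_Q\varepsilon Q$.

*Complex case.* If $\varepsilon\geq\frac12$, each of the fewer than $4Q^2$ vectors $k'$ admits at most $16\varepsilon^2$ vectors $k$, and the claim follows.

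Let $\varepsilon<\frac12$. Since $|\langle k\rangle|\geq1$, a counted pair has $|\langle k\rangle|\leq2|\theta|(1+|\omega|)Q$. Moreover, $|\omega|<2.07$ and $|\langle k\rangle|\geq\frac2{\sqrt5}\|k\|_\infty$. It follows that

$$\|k\|_\infty\leq K:=7|\theta|Q.$$

Write $\langle k\rangle+\theta\langle k'\rangle=u+\omega v$, with $u=k_1+\theta k_1'$ and $v=k_2+\theta k_2'$, and let $b=\max(|u|,|v|)$. For real $s$ and $t$, we have $|s+\theta t|\geq|\sin\varphi|\max(|s|,|\theta t|)$. Therefore

$$b\geq\Gamma^{-1}\max(\|k\|_\infty,|\theta|\,\|k'\|_\infty).$$

We claim that $\Pr[|u+\omega v|\leq\varepsilon]\leq29\varepsilon^2/b^2$. If $|v|\geq b/3$, the probability is at most $\pi\varepsilon^2/|v|^2$, because $\omega$ is uniform on a set of unit area. Otherwise $|u+\omega v|\geq0.31\,b$, so the probability is zero unless $29\varepsilon^2/b^2>1$. This proves the claim.

Exactly $8t$ vectors of $\mathbb Z^2$ have sup-norm $t$. Using $\max(x,y)^2\geq xy$ for $k'\neq0$, and $\|k\|_\infty^2\geq\|k\|_\infty$ for $k'=0$, we obtain

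$$\mathbb E\Psi(\varepsilon)\leq29\,\Gamma^2\varepsilon^2\cdot8K\Big(1+\frac{8Q}{|\theta|}\Big)\leq29\cdot504\,(\Gamma\varepsilon Q)^2<(128\,\Gamma\varepsilon Q)^2.\qquad∎$$

Below, $\gamma\geq8$ denotes the larger of the constants that Lemma 3 gives for the two aligned groups. If both are silent, take $\gamma=8$.

**Analysis at receiver 1.** The two aligned slices meant for receiver 2 arrive with the same gain $2^{\mu_1}$, so they enter $Y_1$ only through the sum of their symbols. Let $B$ collect the symbols of the at most nine entries of receiver 1. It is independent of $\Xi$, determines $U_{11}$ and $U_{12}$, and takes values in a product alphabet. In that alphabet, an entry $s$ has $Q_s^\kappa$ values, except for the sum, which has fewer than $(2Q_s)^\kappa$.

Write $Y_1=\bar y(B)+Z'$, where $Z'$ consists of $Z_1$ and the private slices of $W_{21}$ and $W_{22}$. By (1), each of these two slices has received power below $4/9$, so $\mathbb E|Z'|^2<17/9$.

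Bound $H(B|Y_1,\Xi)$ by the cross-entropy with the law proportional to $e^{-|Y_1-\bar y(\cdot)|}$. The triangle inequality and Jensen's inequality then give

$$H(B|Y_1,\Xi)\leq2\,\mathbb E|Z'|\log e+\log\mathbb E\sum_{b'}e^{-|\bar y(B)-\bar y(b')|}.\tag{8}$$

The first term is less than 4.

For an entry $s$, let $A_s=|g\alpha|/4$, where $g$ is the gain of its link. By (1), $A_s\geq2^{L_s-3}$, where $L_s$ is its level. Order the entries by $A_s$, breaking ties arbitrarily. An entry $t$ that is not above $s$ has $L_t\leq\log A_s+3$. Validity with $L=\log A_s+3$ therefore gives

$$\prod_{t\text{ not above }s}Q_t\leq8A_s.\tag{9}$$

Fix $B=b$. Classify each $b'\neq b$ by the highest entry $s$ in which it differs from $b$. Also fix the coordinates of $b'$ that lie outside the group of $s$. Then $\bar y(b)-\bar y(b')=\rho d+w$, where $\rho$ is the factor of that group and $w$ depends only on the parameters of other groups. There are two possibilities.

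- The entry $s$ is the higher of the two aligned slices of $W_{11}$ and $W_{12}$. Their gains are in the ratio $\vartheta$. Up to a fixed phase, $d$ thus ranges over numbers $(A_s/Q_s)(\langle k\rangle+\theta\langle k'\rangle)$ with $k\neq0$. By Lemma 3, Lemma 2 applies with $\beta=(\gamma Q_s^2/A_s)^\kappa$.
- Otherwise, $s$ is the only entry of its group that differs. Up to a fixed phase, $d$ ranges over numbers $(A_s/Q_s)\langle k\rangle$ with $k\neq0$. By (6), Lemma 2 applies with $\beta=(3Q_s/A_s)^\kappa$.

The fixed coordinates can be chosen in at most $2^\kappa\prod_tQ_t^\kappa$ ways, where $t$ runs over the entries below $s$ and outside its group. By (9), each class contributes at most $3(16\gamma)^\kappa$ to the sum in (8). There are at most nine classes, and $b'=b$ contributes 1. Hence

$$H(B|Y_1,\Xi)\leq4+\log28+\kappa\log(16\gamma).$$

Together with (7), this yields

$$\frac1\kappa I(U_{1j};Y_1|\Xi)\geq R_{1j}-7-\frac{8.81}\kappa-\log\gamma.$$

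The loss is at most $18.81+\log\Gamma$ for $\kappa=1$ and at most $18.41+\log\Gamma$ for $\kappa=2$. Receiver 2 is treated in the same way. In the real case, only the values $Q=\lfloor2^{a_1}\rfloor$ and $Q=\lfloor2^{a_2}\rfloor$ were used. This completes the proof of Theorem 2. ∎

## Appendix C: Proof of Theorem 3

Consider a sequence of codes with vanishing error probability. Let $\bar H$ and $\bar I$ denote entropy and mutual information divided by $\kappa N$, and let $\mathbf X=(\mathbf X_1,\mathbf X_2)$. Terms that vanish by Fano's inequality are omitted. Every primed noise is a fresh, independent, unit-variance Gaussian sequence. Define

$$p_{ij}=\bar H(W_{ij}\mid g_{\bar ij}\mathbf X_j+\mathbf Z',\,W_{\bar ij})\in[0,R_{ij}].$$

Then $R_{ij}-p_{ij}=\bar I(\mathbf X_j;g_{\bar ij}\mathbf X_j+\mathbf Z'\mid W_{\bar ij})$. The plan is to show that these numbers satisfy (P) up to constants.

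**Lemma 4.** *Let $\mathbf T_j=s_j\mathbf X_j+\mathbf Z_j'$ with $s_j\in\mathbb F$, and let $J=\bar I(\mathbf X;\mathbf Y_1\mid\mathbf T_1,\mathbf T_2,W_{11},W_{12})$. Then*

$$\bar H(W_{11}|\mathbf T_1)+\bar H(W_{12}|\mathbf T_2)+J\leq\frac12\log\Big(1+\sum_{j}\frac{|g_{1j}|^2}{1+|s_j|^2}\Big).\tag{10}$$

*If $s_j=0$, then $J\geq R_{2j}-p_{2j}$. The same statements hold when $\mathbf T_2$ is replaced by $\mathbf X_2$ and the terms of transmitter 2 are deleted from (10).*

*Proof.* The two transmitters are independent. By the chain rule and Fano's inequality, the left-hand side of (10) is at most $\bar I(\mathbf X;\mathbf Y_1|\mathbf T_1,\mathbf T_2)$. Subtract $\sum_jg_{1j}s_j^*\mathbf T_j/(1+|s_j|^2)$ from $\mathbf Y_1$. The average variance of the remainder is at most the argument of the logarithm, and the Gaussian maximum-entropy bound gives (10).

If $s_j=0$, then by the chain rule

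$$J\geq\bar I(\mathbf X_j;\mathbf Y_1\mid\mathbf X_{\bar j},\mathbf T_1,\mathbf T_2,W_{11},W_{12})=R_{2j}-p_{2j}.$$

The last statement is proved in the same way after subtracting $g_{12}\mathbf X_2$. ∎

**Proof of (P1)–(P5).** If $s_j=g_{2j}$, then $\bar H(W_{1j}|\mathbf T_j)\geq p_{1j}$. If $s_j=0$, then $\bar H(W_{1j}|\mathbf T_j)=R_{1j}$. Lemma 4 and (1) give the following bounds.

| Genie | Resulting bound |
|---|---|
| $s_1=g_{21}$, $\mathbf X_2$ revealed | $p_{11}\leq\pi_{11}+\frac12\log5$ |
| $s_1=g_{21}$, $s_2=g_{22}$ | $p_{11}+p_{12}\leq\max(\pi_{11},\pi_{12})+\frac12\log9$ |
| $s_1=0$, $\mathbf X_2$ revealed | $R_{11}+R_{21}-p_{21}\leq n_{11}+\frac12\log5$ |
| $s_1=g_{21}$, $s_2=0$ | $R_{12}+R_{22}-p_{22}+p_{11}\leq\max(n_{12},\pi_{11})+\frac12\log9$ |
| $s_1=s_2=0$ | $R_{11}+R_{12}+R_{21}-p_{21}\leq M_1+\frac12\log9$ |

Up to the constants, these are copies of (P1)–(P5). The other copies follow by renaming.

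**Proof of (P6).** Let $c=(1+|g_{21}|^2)^{-1/2}$ and

$$\mathbf T=c\,g_{22}\mathbf X_2+\mathbf Z',\qquad\tau=\bar I(\mathbf X_2;\mathbf T|W_{22}).$$

The genie $\mathbf T$ reveals the part of $\mathbf X_2$ that lies above the alignment window at receiver 2. Note that $\bar H(W_{12}|\mathbf T)\geq R_{12}-\tau$. Lemma 4 with $s_1=0$ and $s_2=c\,g_{22}$ gives

$$
\begin{aligned}
R_{11}+R_{12}-\tau+R_{21}-p_{21}&\leq\frac12\log\Big(1+|g_{11}|^2+\frac{|g_{12}|^2(1+|g_{21}|^2)}{1+|g_{21}|^2+|g_{22}|^2}\Big)\\
&\leq\max(n_{11},\lambda_{12})+\tfrac12\log25.
\end{aligned}\tag{11}
$$

At receiver 2, let $J_2=\bar I(\mathbf X;\mathbf Y_2|W_{21},W_{22})$. Lemma 4 with no genie gives

$$R_{21}+R_{22}+J_2\leq M_2+\tfrac12\log9.\tag{12}$$

Expanding $\bar I(\mathbf X;\mathbf Y_2,\mathbf T|W_{21},W_{22})$ in two ways yields

$$J_2=\tau+\bar I(\mathbf X;\mathbf Y_2\mid\mathbf T,W_{21},W_{22})-\bar I(\mathbf X;\mathbf T\mid\mathbf Y_2,W_{21},W_{22}).$$

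The middle term is at least $R_{11}-p_{11}$, by Lemma 4 at receiver 2. The last term is at most $\frac12$, because $\mathbf T-c\,\mathbf Y_2=\mathbf Z'-c\,(g_{21}\mathbf X_1+\mathbf Z_2)$ has average variance at most 2. Hence $J_2\geq\tau+R_{11}-p_{11}-\frac12$. Adding (11) and (12) cancels $\tau$, and (2) gives

$$R_\Sigma+R_{11}+R_{21}-p_{11}-p_{21}\leq\Delta_1+4.41.$$

**Conclusion.** Form the sums listed in Step 2 of Appendix A. The unknowns $p_{ij}$ cancel. The largest accumulated constant occurs in (4i), and it is $4.41+\log9+\frac12\log5<9$. Letting $N\to\infty$ and taking the closure proves the first claim.

For the second claim, consider one inequality of (4). Its nonzero coefficients are at least one, and its right-hand side is nonnegative. If some rate in it is at least 9, then replacing $R$ by $(R-9)^+$ lowers its left-hand side by at least 9. Otherwise the left-hand side becomes zero. This completes the proof of Theorem 3. ∎

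## Appendix D: Proof of Theorem 4

**Part 1.** If $R$ satisfies the relaxed inequalities of Theorem 3, then $(R-9)^+\in\mathcal R(n)$. By Theorem 2, $(R-28-\log\Gamma)^+$ is achievable.

**Part 2.** Assume that all $n_{ij}\geq1$, since otherwise $\Gamma=1$. The polytope $\mathcal R(n)\subset\mathbb R^4$ does not depend on $h$ and has at most 30 facets. By the upper bound theorem [15], a polytope of dimension at most four with at most 30 facets has at most $30\cdot27/2=405$ vertices.

Fix a valid allocation for each vertex. These allocations use at most 810 values of $Q$ for aligned slices. If $\Gamma_Q\leq T$ for all of them, then Theorem 2 and time sharing show that $(R-19-\log T)^+$ is achievable for every $R\in\mathcal R(n)$.

Let $h$ be uniform on $[1,2]^4$. Fix $Q$ and $T\geq2$, and put $\varepsilon=1/(QT)$. Consider first the event that $\theta=\vartheta$ and $\Gamma_Q>T$. It requires integers $k\geq1$ and $1\leq k'<2Q$ with $\big|k-|\vartheta|k'\big|<\varepsilon$.

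Given $h_{12}$, $h_{21}$ and $h_{22}$, the number $|\vartheta|$ is uniform on some interval $[b,2b]$. For each $k'$, only integers $1\leq k<2bk'+\frac12$ can occur, and there are at most $4bk'$ of them. Each occurs with probability at most $2\varepsilon/(bk')$. The event thus has probability at most $2Q\cdot8\varepsilon=16/T$.

The case $\theta=1/\vartheta$ is identical, using the randomness of $h_{12}$. With $T=2^{15}/\delta$, the union bound gives an outage probability of at most $810\cdot32/T<\delta$. Outside the outage set, the gap is at most $9+19+15+\log(1/\delta)$.

**Part 3.** Take $g_{11}=g_{12}=g_{21}=2^n$ and $g_{22}=2^ne^{\mathrm i\varphi}$ with $\varphi=2^{-n}$ and $n\geq1$. Let all $n_{ij}=n$. Then $n\leq\log\Gamma\leq n+1$, and the tuple with all rates equal to $n/3$ lies in $\mathcal R(n)$.

Let $G$ be the matrix of gains, so that $|\det G|\leq2^n$. Allowing the receivers to cooperate gives, for every achievable tuple,

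$$R_\Sigma\leq\tfrac12\log\big(1+\|G\|_F^2+|\det G|^2\big)\leq n+\tfrac12\log6.$$

Hence $4(n/3-\xi)\leq n+\frac12\log6$. This gives $\xi\geq\frac n{12}-\frac13\geq\frac1{12}\log\Gamma-1$, and completes the proof of Theorem 4. ∎
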